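\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the lower bound on the rate of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Moran model for an asexual population of size $N$ in which
mutations may be beneficial or deleterious. Yu, Etheridge and Cuthbertson
proved that if a positive fraction of mutations are beneficial, then for
every $\delta>0$ the stationary rate of adaptation is at least
$\log^{1-\delta}N$ once $N$ is large. We give a short proof of this theorem
by computing the drift of a single function, the average of the fitnesses in
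which the $j$th fittest individual has weight proportional to $1/j$. The
computation yields the stronger bound $c\log N/(\log\log N)^2$, which is of
the correct order.
\end{abstract}

\section{Background and introduction}\label{sec1}

We are interested in how fast the mean fitness of a large asexual population
increases. Without recombination, beneficial mutations that arise in
different lineages compete with each other, and most of them are lost [Fisher
(1930), Gerrish and Lenski (1998)]. Meanwhile deleterious mutations
accumulate by chance, a process called Muller's ratchet [Muller (1964)]. It
is therefore not obvious that the rate of adaptation grows without bound with
the population size $N$, or even that it is positive.

Much of the work on this question pictures the distribution of fitness as a
traveling wave. Rouzine, Wakeley and Coffin (2003), Desai and Fisher (2007)
and Rouzine, Brunet and Wilke (2008) estimate its speed nonrigorously, by
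matching a deterministic bulk to a random front. For mutation rates that
vanish as $N\to\infty$, rigorous descriptions of the wave were obtained by
Durrett and Mayberry (2011) and Schweinsberg (2017).

The case of fixed mutation rate and fixed selection coefficient was treated
by Yu, Etheridge and Cuthbertson (2010). Their main result, Theorem~4.6 of
that paper, is that the stationary rate of adaptation is at least
$\log^{1-\delta}N$ for every $\delta>0$ and all large $N$. The proof follows
the front of the wave for one unit of time. It uses couplings with a neutral
population and with a birth--death process, large deviation bounds, and
estimates of how far the front retreats on exceptional events. Kelly (2013)
proved an upper bound of order $\log N/(\log\log N)^2$. Kelly (2015) then
showed, by coupling with branching processes, that with probability tending
to one the maximum fitness advances at a rate of at least this order over a
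bounded time interval. That result does not control the exceptional events,
and so does not by itself bound the expected stationary rate.

Our conclusion, Theorem~\ref{thm:main}, is that the stationary rate is at
least a constant times $\log N/(\log\log N)^2$. This contains the theorem of
Yu, Etheridge and Cuthbertson. The proof locates the wave by a weighted
average of the ranked fitnesses, whose drift turns out to be large in
\emph{every} configuration. There are consequently no exceptional events, and
no couplings or tail estimates are needed. The only results that we quote for
the proof are Dynkin's formula and the ergodic theorem for Markov chains.

Three of the ideas have precedents. Yu, Etheridge and Cuthbertson (2010,
Proposition~4.2) observed that in stationarity the speed of the mean can be
read off from another marker of position, in their case the front. They also
argue in two cases, with mutation driving a narrow wave and selection driving
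a wide one. The version of this division that we use, which compares the
distance from the median to the leaders with $\log N/\log\log N$, is that of
Kelly (2015). Finally, potentials involving the logarithm of the number of
individuals at or above a fitness level are used in the runtime analysis of
genetic algorithms; see Corus et al.\ (2018). What we add is the particular
function (\ref{def:F}) and the pointwise bound on its drift in
Lemma~\ref{lem:drift}.

The paper is arranged as follows. Section~\ref{sec2} defines the model.
Section~\ref{sec3} explains informally where our function comes from, and is
not used later. Section~\ref{sec4} constructs the stationary measure and
deduces the main theorem from the drift bound, which is proved in
Section~\ref{sec5}.

\section{The finite population Moran model}\label{sec2}

Fix $\mu>0$, $q\in(0,1]$ and $s>0$, and let $N\ge2$. A configuration is a
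vector $x=(x_1,\ldots,x_N)$, where $x_i$ is the fitness type of individual
$i$. The process $X(t)$ of Yu, Etheridge and Cuthbertson (2010) has three
kinds of transition.
\begin{enumerate}
\item \textit{Mutation}: each $x_i$ increases by $1$ at rate $q\mu$ and
decreases by $1$ at rate $(1-q)\mu$.
\item \textit{Selection}: for each ordered pair $(i,j)$, the type $x_j$ is
reset to $x_i$ at rate $\frac sN(x_i-x_j)^+$.
\item \textit{Resampling}: for each ordered pair $(i,j)$, the type $x_j$ is
reset to $x_i$ at rate $\frac1N$.
\end{enumerate}
The rates depend only on differences of types. So that we can centre the
population, we allow $x$ to be any real vector whose coordinates differ by
integers. We write $\cL$ for the generator and $\E^x$ for expectation when
$X(0)=x$.

Let $J(t)$ be the number of mutations up to time $t$, a Poisson variable with
mean $\mu Nt$. Selection and resampling only copy types that are already
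present, so
\begin{equation}\label{eq:range}
\max_i|X_i(u)|\le\max_i|X_i(0)|+J(t)\qquad\text{for }u\le t.
\end{equation}
In particular, the process does not explode. If $f$ has at most polynomial
growth, then so has $\cL f$, and we have Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E^x[f(X(t))]-f(x)=\int_0^t\E^x[\cL f(X(u))]\,du.
\end{equation}
Indeed, the formula holds for the process stopped on leaving a finite set,
and (\ref{eq:range}) lets us remove the stopping by dominated convergence.

The mean and variance of fitness are
\[
m(x)=\frac1N\sum_ix_i,\qquad
c_2(x)=\frac1N\sum_i\bigl(x_i-m(x)\bigr)^2.
\]
The resampling terms for $(i,j)$ and $(j,i)$ cancel in $\cL m$, leaving
\begin{equation}\label{eq:Lm}
\cL m(x)=\mu(2q-1)+\frac s{N^2}\sum_{x_i>x_j}(x_i-x_j)^2
=\mu(2q-1)+sc_2(x).
\end{equation}

\section{A nonrigorous argument}\label{sec3}

Place the median fitness at $0$, suppose that the fittest individual is at
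$K$, and let $n_k$ count the individuals of type at least $k$. When the wave
moves one step to the right, the area under the graph of $k\mapsto\log n_k$
increases by $\log N$. The speed is therefore the growth rate of this area
divided by $\log N$.

For $1\le k\le K$, selection makes $\log n_k$ grow at a rate of order at
least $sk$, and so adds area at a rate of order at least $sK^2$. Beneficial
mutations make $\log n_k$ grow at rate about $q\mu(n_{k-1}/n_k-1)$. The
ratios $n_{k-1}/n_k$ multiply to about $N$, so one of them is at least about
$N^{1/K}$. Ignoring resampling and deleterious mutations, we expect
\[
\text{speed}\ \gtrsim\ \frac{sK^2+q\mu N^{1/K}}{\log N}.
\]
Whatever the value of $K$, the right-hand side is of order at least
$\log N/(\log\log N)^2$. Nothing needs to be known about the shape of the
wave.

To turn this into a proof, we replace $\log n$ by the harmonic number
$H_n=\sum_{j=1}^n1/j$, with $H_0=0$. This makes sense for empty levels, and
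its increments are explicit. The area then becomes a harmonically weighted
sum of the ranked fitnesses.

\section{Stationary measure of the centred process}\label{sec4}

Let $\hat X(t)$ be the vector with coordinates $X_i(t)-m(X(t))$. This centred
process is a Markov chain on the countable set $\hat S$ of configurations
with mean zero. Its ergodicity is Proposition~4.1 of Yu, Etheridge and
Cuthbertson (2010). We give a proof by the usual Foster--Lyapunov method,
which also provides a moment bound.

We use the following form of the ergodic theorem [Norris (1998),
Theorem~3.8.1]. For an irreducible nonexplosive chain on a countable set, the
fraction of $[0,t]$ spent in a given state converges almost surely as
$t\to\infty$. The limit is zero unless the chain is positive recurrent, in
which case it is the mass of that state under the unique stationary
distribution.

\begin{proposition}\label{prp:erg}
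The centred process is irreducible and positive recurrent, and its stationary
measure $\pi$ satisfies $\int c_2\,d\pi<\infty$.
\end{proposition}

\begin{proof}
From any configuration, beneficial mutations alone can produce a translate of
any other, so the chain is irreducible. Let $V(x)=\max_ix_i-m(x)\ge0$. The
maximum increases only at beneficial mutations, and then by at most $1$, so
(\ref{eq:Lm}) gives $\cL V\le\mu(N+1)-sc_2$. By (\ref{eq:dynkin}),
\[
\limsup_{t\to\infty}\frac1t\int_0^t\E^x[c_2(\hat X(u))]\,du
\le\frac{\mu(N+1)}s.
\]
Each set $\{x\in\hat S:c_2(x)\le C\}$ is finite. If the chain were not
positive recurrent, the fraction of time spent in each such set would tend to
zero, and the left-hand side would be infinite. Hence $\pi$ exists, and
Fatou's lemma gives $\int c_2\,d\pi\le\mu(N+1)/s$.
\end{proof}

Write $\E^\pi$ for expectation when $X(0)$ has law $\pi$. Since then
$m(X(0))=0$, the stationary \textit{rate of adaptation} is $\E^\pi[m(X(1))]$.

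Rank the types as $x_{(1)}\ge\cdots\ge x_{(N)}$ and define
\begin{equation}\label{def:F}
F(x)=\frac1{H_N}\sum_{j=1}^N\frac{x_{(j)}}j,
\qquad\text{where }H_n=\sum_{j=1}^n\frac1j.
\end{equation}
This is a weighted average of the types, so $F-m$ and $\cL F$ are unchanged
when all types are shifted by the same amount. The following lemma is the one
estimate needed for the theorem.

\begin{lemma}\label{lem:drift}
Suppose that $N\ge2/s$. Let $x$ be any configuration, and let
$K=x_{(1)}-x_{(\lceil N/2\rceil)}$ be the distance from its median to its
maximum. Then
\[
H_N\,\cL F(x)\ge\frac s{16}K^2+q\mu\Bigl(\frac N2\Bigr)^{1/(K+1)}
-\mu H_N-\frac1s.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Fix $\mu>0$, $q\in(0,1]$ and $s>0$. For all sufficiently large $N$,
\[
\E^\pi[m(X(1))]\ge\frac s{100}\,\frac{\log N}{(\log\log N)^2}.
\]
In particular, for every $\beta>0$ we have
$\E^\pi[m(X(1))]\ge\log^{1-6\beta}N$ for all sufficiently large $N$.
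\end{theorem}

\begin{proof}
Under $\pi$ we have $|X_i(0)|^2\le Nc_2(X(0))$, so by
Proposition~\ref{prp:erg} and (\ref{eq:range}) all types at times $0$ and $1$
are integrable. As $F-m$ is a function of the centred process, it has the
same expectation at these two times. Using $m(X(0))=0$ and then
(\ref{eq:dynkin}), we obtain
\[
\E^\pi[m(X(1))]=\E^\pi[F(X(1))-F(X(0))]\ge\inf_x\cL F(x).
\]
Put $\kappa=\log N/(2\log\log N)$, and take $N$ large. In
Lemma~\ref{lem:drift}, either $K>\kappa-1$, or else $K+1\le\kappa$ and
$(N/2)^{1/(K+1)}\ge\frac12N^{1/\kappa}=\frac12\log^2N$. Therefore
\[
\inf_x\cL F(x)\ge
\frac1{H_N}\min\Bigl\{\frac s{16}(\kappa-1)^2,\ \frac{q\mu}2\log^2N\Bigr\}
-\mu-\frac1s.
\]
Since $H_N\sim\log N$, the right-hand side is asymptotic to
$\frac s{64}\log N/(\log\log N)^2$.
\end{proof}

\begin{remark}
The order in Theorem~\ref{thm:main} cannot be improved. Theorem~1 of Kelly
(2013) states that if all types are initially $0$, then
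$\E^0[m(X(t))]/t\le C\log N/(\log\log N)^2$ for large $N$ and all
$t\ge\log\log N$, with $C$ depending only on $\mu$, $q$ and $s$. By
(\ref{eq:dynkin}), (\ref{eq:Lm}), the ergodic theorem and Fatou's lemma,
\[
\E^\pi[m(X(1))]=\mu(2q-1)+s\int c_2\,d\pi
\le\liminf_{t\to\infty}\frac{\E^0[m(X(t))]}t,
\]
so the stationary rate obeys the same upper bound.
\end{remark}

\section{Proof of the supporting lemma}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Shift the configuration so that $x_{(\lceil N/2\rceil)}=0$. All types are
then integers, and the largest is $K$. For $k\in\Z$, let
$n_k=\#\{i:x_i\ge k\}$, so that
\[
n_0\ge N/2>n_1,\qquad n_K\ge1,\qquad n_{K+1}=0.
\]
Since $x_{(j)}\ge k$ exactly when $n_k\ge j$, for any integer $b\le x_{(N)}$
we have
\[
H_NF(x)=bH_N+\sum_{k>b}H_{n_k}.
\]
A transition alters a single type, and so changes each $n_k$ by at most $1$.
It adds $1/(n_k+1)$ to $H_NF$ for every $n_k$ that it raises, and subtracts
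$1/n_k$ for every $n_k$ that it lowers.

Mutation raises $n_k$ at rate $q\mu(n_{k-1}-n_k)$ and lowers it at rate
$(1-q)\mu(n_k-n_{k+1})$. Resampling raises and lowers $n_k$, each at rate
$n_k(N-n_k)/N$. Selection never lowers $n_k$, and raises it at rate $sG_k/N$,
where
\[
G_k=\sum_{i,j:\ x_i\ge k>x_j}(x_i-x_j).
\]
Using $\frac1{n+1}-\frac1n=-\frac1{n(n+1)}$ to combine the two resampling
terms, we arrive at the identity
\begin{equation}\label{eq:LF}
H_N\,\cL F(x)
=q\mu\sum_{k\le K+1}\frac{n_{k-1}-n_k}{n_k+1}
-(1-q)\mu\sum_{k\le K}\frac{n_k-n_{k+1}}{n_k}
+\sum_{k\le K}\frac{sG_k-(N-n_k)}{N(n_k+1)}.
\end{equation}
Each sum has only finitely many nonzero terms. We bound the three in turn.

\medskip
\textit{Beneficial mutation.} The $k$th term of the first sum is $r_k-1$,
where $r_k=(n_{k-1}+1)/(n_k+1)\ge1$. The product $r_1\cdots r_{K+1}$
telescopes to $n_0+1>N/2$, so one of its $K+1$ factors is at least
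$(N/2)^{1/(K+1)}$. Hence the first sum is at least
\[
(N/2)^{1/(K+1)}-1.
\]

\textit{Deleterious mutation.} The $k$th term of the second sum is at most
$H_{n_k}-H_{n_{k+1}}$. These bounds telescope, so the second sum is at most
$H_N$.

\medskip
\textit{Selection and resampling.} First let $k\le0$. The sum $G_k$ has
$n_k(N-n_k)$ terms, each at least $1$, and $sn_k\ge sN/2\ge1$. So
$sG_k\ge N-n_k$, and the $k$th term of the third sum is nonnegative.

Now let $1\le k\le K$. There are $n_k\ge1$ individuals of type at least $k$
and more than $N/2$ of type at most $0$, so $G_k\ge kn_kN/2$. The $k$th term
is therefore at least
\[
\frac{sk}2\cdot\frac{n_k}{n_k+1}-\frac1{n_k+1}\ge\frac{sk}4-\frac12.
\]
Thus the third sum is at least
\[
\frac{sK^2}8-\frac K2
=\frac{sK^2}{16}-\frac1s+\frac s{16}\Bigl(K-\frac4s\Bigr)^2
\ge\frac{sK^2}{16}-\frac1s.
\]

Substituting the three bounds into (\ref{eq:LF}), and noting that
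$q\mu+(1-q)\mu H_N\le\mu H_N$, proves the lemma.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}}
\small

\item \textsc{Corus, D., Dang, D.-C., Eremeev, A. V.} and
\textsc{Lehre, P. K.} (2018). Level-based analysis of genetic algorithms and
other search processes. \textit{IEEE Trans. Evol. Comput.} \textbf{22}
707--719.

\item \textsc{Desai, M. M.} and \textsc{Fisher, D. S.} (2007). Beneficial
mutation--selection balance and the effect of linkage on positive selection.
\textit{Genetics} \textbf{176} 1759--1798.

\item \textsc{Durrett, R.} and \textsc{Mayberry, J.} (2011). Traveling waves
of selective sweeps. \textit{Ann. Appl. Probab.} \textbf{21} 699--744.

\item \textsc{Fisher, R. A.} (1930). \textit{The Genetical Theory of Natural
Selection}. Clarendon Press, Oxford.

\item \textsc{Gerrish, P. J.} and \textsc{Lenski, R. E.} (1998). The fate of
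competing beneficial mutations in an asexual population. \textit{Genetica}
\textbf{102/103} 127--144.

\item \textsc{Kelly, M.} (2013). Upper bound on the rate of adaptation in an
asexual population. \textit{Ann. Appl. Probab.} \textbf{23} 1377--1408.

\item \textsc{Kelly, M.} (2015). Lower bound on the rate of adaptation in an
asexual population. Preprint, arXiv:1508.04469.

\item \textsc{Muller, H. J.} (1964). The relation of recombination to
mutational advance. \textit{Mutat. Res.} \textbf{106} 2--9.

\item \textsc{Norris, J. R.} (1998). \textit{Markov Chains}. Cambridge Univ.
Press, Cambridge.

\item \textsc{Rouzine, I. M., Brunet, E.} and \textsc{Wilke, C. O.} (2008).
The traveling-wave approach to asexual evolution: Muller's ratchet and speed
of adaptation. \textit{Theor. Popul. Biol.} \textbf{73} 24--46.

\item \textsc{Rouzine, I. M., Wakeley, J.} and \textsc{Coffin, J. M.} (2003).
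The solitary wave of asexual evolution. \textit{Proc. Natl. Acad. Sci. USA}
\textbf{100} 587--592.

\item \textsc{Schweinsberg, J.} (2017). Rigorous results for a population
model with selection I: Evolution of the fitness distribution.
\textit{Electron. J. Probab.} \textbf{22}. arXiv:1507.00393.

\item \textsc{Yu, F., Etheridge, A.} and \textsc{Cuthbertson, C.} (2010).
Asymptotic behavior of the rate of adaptation. \textit{Ann. Appl. Probab.}
\textbf{20} 978--1004.

\end{list}

\end{document}
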